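\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\qs}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cskew}{\negthinspace\sslash\negthinspace}
\newcommand{\key}{\operatorname{key}}
\newcommand{\slope}{\operatorname{sl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[Saturation for noncommutative LR coefficients]{Saturation for noncommutative Littlewood-Richardson coefficients}
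\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessenrodt, Luoto and van Willigenburg gave a counting rule for the structure constants $C^\gamma_{\alpha\beta}$ of the noncommutative Schur functions. We strengthen it to a rule that counts lattice points on faces of a polytope and is compatible with stretching. It follows that $C^{N\gamma}_{N\alpha,N\beta}$ is a weakly increasing polynomial in $N$. If $\gamma$ has $n$ parts and this polynomial is not zero, we prove that it is positive for all $N>\binom{n-1}{2}$. If $\beta$ also has $n$ parts, it is positive for all $N\ge\lfloor n^2/4\rfloor$, and this bound is optimal for every $n\geq 2$.

The key step is that multiplicities in the Kostant-Kumar modules of $GL_m$ have the saturation property for every permutation, which was known under pattern avoidance hypotheses. Lastly, we prove that deciding whether $C^\gamma_{\alpha\beta}>0$ is NP-complete, even for unary input.
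\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Littlewood-Richardson rule describes the coefficients in the product of Schur functions
$$s_\lambda s_\mu=\sum_\nu c^\nu_{\lambda\mu}s_\nu$$
by counting tableaux. Much of what is known about these numbers needs a stronger form of the rule, in which they count lattice points in a polytope \cite{BZ,KT}. From this form Knutson and Tao \cite{KT} deduced the saturation theorem: if $c^{N\nu}_{N\lambda,N\mu}>0$ for some $N$, then $c^\nu_{\lambda\mu}>0$. As a result, positivity can be decided in polynomial time \cite{MNS}. Furthermore, $c^{N\nu}_{N\lambda,N\mu}$ is a polynomial in $N$ \cite{DW,Ras}.

The quasisymmetric Schur functions $\qs_\alpha$ of Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW} refine the Schur functions. Bessenrodt, Luoto and van Willigenburg studied the dual basis $\{\qs^*_\alpha\}$ of the noncommutative symmetric functions. Their main theorem \cite[Theorem 3.5]{BLvW} says that the coefficient $C^\gamma_{\alpha\beta}$ in
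$$\qs^*_\alpha\,\qs^*_\beta=\sum_\gamma C^\gamma_{\alpha\beta}\,\qs^*_\gamma$$
counts the standard composition tableaux of shape $\gamma\cskew\beta$ with a prescribed rectification. Subsequently, Bessenrodt, Tewari and van Willigenburg \cite{BTvW} gave lattice word rules for the skew quasisymmetric Schur functions that are symmetric, and Richmond and Tewari \cite{RT} computed every $C^\gamma_{\alpha\beta}$ by applying crystal reflections to Littlewood-Richardson tableaux.

In this paper we prove a polytopal form of the noncommutative rule, and use it to find what becomes of the three classical consequences above. Polynomiality holds. Saturation fails, but it holds from an explicit dilation on, and this dilation depends only on the number of parts of $\gamma$. We find the optimal dilation when $\beta$ and $\gamma$ have equally many parts; in general our bound is within a factor of two of optimal. Positivity, on the other hand, becomes NP-complete.

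Our proof passes through a second refinement of the classical coefficients, the multiplicities $c^\nu_{\lambda\mu}(w)$ in Kostant-Kumar modules, where $w$ is a permutation. Kushwaha, Raghavan and Viswanath \cite{KRV} gave a hive model for these. They proved saturation when $w$ avoids $312$, avoids $231$, or is a commuting product of such permutations, and for other $w$ under restrictions on $\lambda,\mu,\nu$. We prove it for all $w,\lambda,\mu,\nu$. By contrast, saturation fails for Schubert coefficients \cite{PR}. As in \cite{KT}, we show that a suitably extreme vertex of a polytope is a lattice point. Our reason is different from theirs: the stabilizer of a triple of flags is connected. The proof does not use the theorem of Knutson and Tao.

The paper is arranged as follows. Section~\ref{sec:back} collects the results that we quote. Section~\ref{sec:main} states the rule (Theorem~\ref{thm:rule}) and the saturation theorem (Theorem~\ref{thm:sat}), and shows that the bound $\lfloor n^2/4\rfloor$ is attained. Section~\ref{sec:proof} proves both theorems. Section~\ref{sec:apps} treats Kostant-Kumar modules and NP-completeness, and Section~\ref{sec:conc} records what remains open.

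\section{Background}\label{sec:back}

\subsection{Compositions and skew quasisymmetric Schur functions}

For a composition $\alpha$ we write $\ell(\alpha)$ for its length, $|\alpha|$ for its size, $\alpha^*$ for its reversal and $\wt\alpha$ for its decreasing rearrangement. The concatenation of $\alpha$ and $\beta$ is $\alpha\beta$, and $g^+$ is the weak composition $g$ with its zeros deleted. Unit vectors are written $e_i$, and $N$ is always a positive integer. By \cite[Theorem 3.5 and Corollary 3.7]{BLvW},
\begin{equation}\label{eq:coprod}
\Delta\qs_\gamma=\sum_{\alpha,\beta}C^\gamma_{\alpha\beta}\,\qs_\alpha\otimes\qs_\beta,\qquad
\qs_{\gamma\cskew\beta}=\sum_\alpha C^\gamma_{\alpha\beta}\,\qs_\alpha,\qquad
c^{\nu}_{\wt\alpha\wt\beta}=\sum_{\wt\gamma=\nu}C^\gamma_{\alpha\beta}.
\end{equation}

Suppose that $\ell(\beta)=\ell(\gamma)$. Then $\qs_{\gamma\cskew\beta}$ is symmetric \cite[Corollary 5.2]{BLvW}, and $C^\gamma_{\alpha\beta}$ is the coefficient of $s_{\wt\alpha}$ in it. Let $T$ be a semistandard Young tableau of shape $\wt\gamma/\wt\beta$. Read its cells in increasing order of their entries, taking equal entries from left to right. Starting with $\beta$, for each cell in column $j$ add $1$ to the leftmost part equal to $j-1$, and call the result $T\cdot\beta$. After reversing the alphabet, \cite[Propositions 2.11, 2.15, 2.17 and 3.1]{BLvW} give
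\begin{equation}\label{eq:uniform}
\qs_{\gamma\cskew\beta}=\sum_{T\cdot\beta=\gamma}x^{cont(T)}.
\end{equation}

\subsection{Keys and atoms}

Let $s_i$ exchange coordinates $i$ and $i+1$, and put $\pi_if=(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$. For $h\in\bZ^m$ the \emph{key polynomial} $\kappa_h$ and the \emph{Demazure atom} $\cA_h$ both equal $x^h$ if $h$ is weakly decreasing. If $h_i<h_{i+1}$, then $\kappa_h=\pi_i\kappa_{s_ih}$ and $\cA_h=(\pi_i-1)\cA_{s_ih}$. The rearrangements of a partition carry the Bruhat order, with the partition as least element. We have \cite{LS,Mas,HLMvW}
\begin{equation}\label{eq:atoms}
\kappa_h=\sum_{u\le h}\cA_u,\qquad \qs_\gamma(x_1,\dots,x_m)=\sum_{g\in\bZ_{\ge0}^m,\ g^+=\gamma}\cA_g .
\end{equation}

Let $\tau_i$ sort coordinates $i$ and $i+1$ into weakly decreasing order. It preserves the Bruhat order. The polynomial $\pi_i\cA_g$ equals $\cA_g+\cA_{s_ig}$, $\cA_g$ or $0$ according as $g_i>g_{i+1}$, $g_i=g_{i+1}$ or $g_i<g_{i+1}$. That is,
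\begin{equation}\label{eq:pi}
\pi_i\cA_g=\sum_{\tau_i(h)=g}\cA_h .
\end{equation}
By the duality of Fu and Lascoux \cite[Theorem 15]{FL}, the coefficient of $\cA_h$ in a polynomial $f$ is the constant term of $f\,\kappa_{-h}\prod_{i<j}(1-x_i/x_j)$.

\subsection{String polytopes}\label{subsec:string}

Fix weakly decreasing $\lambda,\mu,\nu\in\bZ^m$ with $|\lambda|+|\mu|=|\nu|$ and $\mu_m\ge0$. For a semistandard Young tableau $T$ with entries in $[m]$, let $\key(T)$ be the content of its right key \cite{LS}. The tableaux of shape $\mu$ with $\key(T)\le h$ form the Demazure crystal with character $\kappa_h$. Let $\varepsilon_i(T)$ be the number of times the $i$th crystal raising operator can be applied to $T$.

Let $\cT_N$ be the set of tableaux of shape $N\mu$ and content $N(\nu-\lambda)$ with $\varepsilon_i(T)\le N(\lambda_i-\lambda_{i+1})$ for all $i$. For a rearrangement $h$ of $\mu$, put
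$$a_N(h)=\#\{T\in\cT_N:\key(T)=Nh\}.$$
The \emph{Kostant-Kumar module} of $w\in S_m$ is the submodule of $V_\lambda\otimes V_\mu$ generated by the product of extremal vectors of weights $\lambda$ and $w\mu$. Let $c^\nu_{\lambda\mu}(w)$ be the multiplicity of $V_\nu$ in it. By theorems of Joseph and Kumar, recalled in \cite[Section 2]{KRV},
\begin{equation}\label{eq:kk}
c^{N\nu}_{N\lambda,N\mu}(w)=\sum_{h\le w\mu}a_N(h),
\end{equation}
and $c^\nu_{\lambda\mu}(w)$ is the coefficient of $s_\nu$ in $\pi_{w_0}(x^\lambda\kappa_{w\mu})$. Hence $a_1(h)$ is the coefficient of $s_\nu$ in $\pi_{w_0}(x^\lambda\cA_h)$. With $\rho=(m-1,\dots,1,0)$, this reads
\begin{equation}\label{eq:alt}
a_1(h)=\sum_{u\in S_m}\sgn(u)\,[x^{u(\nu+\rho)-\rho-\lambda}]\,\cA_h .
\end{equation}

Fix a reduced word for $w_0$, and let $d=\binom m2$. There is a rational polytope $P\subset\mathbb R^d$ such that, for every $N$, the string parametrization is a bijection from $\cT_N$ to $NP\cap\bZ^d$ \cite{BZ,Lit}. Multiplying a string by a positive integer multiplies the key by the same integer, by Kashiwara's similarity of crystals \cite{Ka3}. So every rational point $z\in P$ has a well defined key: $\key(z)=h$ if $Nz$ is the string of a tableau with key $Nh$.

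\subsection{Invariants of three flags}

Let $G=GL_m(\bC)$, and let $X$ be the variety of triples $(E,U,F)$ of complete flags in $\bC^m$. To $\xi\in\bZ^m$ we attach the line bundle $\bigotimes_i(E_i/E_{i-1})^{-\xi_i}$ on the flag variety, so that a triple of vectors, called a \emph{weight}, gives a line bundle on $X$. Put $\nu^\vee=(-\nu_m,\dots,-\nu_1)$, and let $R_N$ be the space of $G$-invariant sections of weight $(N\lambda,N\mu,N\nu^\vee)$. The ring $R=\bC\oplus\bigoplus_{N\geq 1} R_N$ equals $\bC[\widehat X]^G$, where $\widehat X\subset V_\lambda\otimes V_\mu\otimes V_{\nu^\vee}$ is the cone over a product of three partial flag varieties. In particular $R$ is finitely generated.

A triple has \emph{type} $h$ if there is a basis $b_1,\dots,b_m$ with $E_i=\langle b_1,\dots,b_i\rangle$ for all $i$, and $U_j=\langle b_i:h_i\ge\mu_j\rangle$ whenever $\mu_j>\mu_{j+1}$. The triples of type at most $h$ form an irreducible closed subvariety $X_h$. Let $I_h\subset R$ be the prime ideal of invariants vanishing on $X_h$.

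The space $R_N$ has a basis $\{\theta_{N,z}: z\in P,\ Nz\in\bZ^d\}$ with the following properties.
\begin{enumerate}
\item[(R1)] $I_h$ is spanned by the $\theta_{N,z}$ with $\key(z)\not\le h$.
\item[(R2)] Let $z''=(Nz+N'z')/(N+N')$. Then $\theta_{N,z}\theta_{N',z'}$ is a nonzero multiple of $\theta_{N+N',z''}$ plus a combination of basis elements indexed by points lexicographically smaller than $z''$.
\end{enumerate}
Indeed, fix $E$ and $F$ to be the standard and the opposite flag. This identifies $R_N$, compatibly with products, with the functionals on the weight space $N(\nu-\lambda)$ of $V_{N\mu}$ that kill the image of the $(N(\lambda_i-\lambda_{i+1})+1)$st power of the $i$th lowering generator, for every $i$ \cite{PRV}. These images are spanned by subsets of the canonical basis \cite{Ka2}, and the $\theta_{N,z}$ are the elements of the dual basis indexed by $\cT_N$. Property (R1) holds because Demazure modules are also spanned by subsets of the canonical basis \cite{Ka1}. Property (R2) is the multiplicative property of the dual canonical basis in string coordinates \cite{Cal,Kav}.

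We need two further facts. For $\xi\in\bZ^m$ and a subspace $H\subseteq\bC^m$, let $\xi(E,H)$ be the sum of $\xi_i$ over the \emph{jumps} of $H$ in $E$, that is, over the $i$ with $H\cap E_i\ne H\cap E_{i-1}$. The \emph{slope} of $H$ at $(E,U,F)$ is
$$\slope(H)=\lambda(E,H)+\mu(U,H)+\nu^\vee(F,H).$$
\begin{enumerate}
\item[(R3)] Every invariant section of weight $(N\lambda,N\mu,N\nu^\vee)$ on $X_h$ is the restriction of an element of $R_N$ \cite{Kum}.
\item[(R4)] Some invariant of positive degree is nonzero at $(E,U,F)$ if and only if $\slope(H)\le0$ for all $H$. This is the Hilbert-Mumford criterion for flags \cite{MFK,Tot}.
\end{enumerate}

\section{A polytopal noncommutative Littlewood-Richardson rule}\label{sec:main}

Let $\alpha,\beta,\gamma$ be nonempty compositions with $|\alpha|+|\beta|=|\gamma|$. Put $k=\ell(\alpha)$ and $m=\ell(\alpha)+\ell(\beta)$. We assume $\ell(\gamma)\le m$, since otherwise $C^{N\gamma}_{N\alpha,N\beta}=0$ for all $N$.

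\begin{definition}
Let $\delta=\wt\alpha^{\,*}\wt\beta^{\,*}$. A semistandard Young tableau of shape $\wt\gamma$ and content $\delta$ is \emph{lowest} if, for every $i\in[m-1]\setminus\{k\}$, each prefix of its row reading word contains at least as many letters $i+1$ as letters $i$.

Choose a shortest sequence $s_{i_1},\dots,s_{i_p}$, not using $s_k$, that carries $\delta$ to $\alpha\beta$. Put $\tau=\tau_{i_p}\circ\dots\circ\tau_{i_1}$.
\end{definition}

\begin{theorem}[Polytopal noncommutative Littlewood-Richardson rule]\label{thm:rule}
The coefficient $C^\gamma_{\alpha\beta}$ is the number of lowest tableaux $T$ with $\tau(\key(T))^+=\gamma$.

Moreover, there are a rational polytope $P\subset \mathbb R^d$, depending only on $\wt\alpha,\wt\beta,\wt\gamma$, and a union $P^\gamma_{\alpha\beta}$ of relative interiors of faces of $P$, such that for all $N$
$$c^{N\wt\gamma}_{N\wt\alpha,N\wt\beta}=\#(NP\cap\bZ^d),\qquad C^{N\gamma}_{N\alpha,N\beta}=\#(NP^\gamma_{\alpha\beta}\cap\bZ^d).$$
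\end{theorem}

Like the rule of Richmond and Tewari \cite{RT}, the first statement distributes a set of size $c^{\wt\gamma}_{\wt\alpha\wt\beta}$ among the rearrangements of $\gamma$. What we gain is that the statistic used is constant on the relative interior of each face.

\begin{example}
Let $\alpha=(1,2)$, $\wt\beta=(3,2)$ and $\wt\gamma=(4,3,1)$. The lowest tableaux are
$$\begin{matrix}1&2&3&4\\2&3&4\\4\end{matrix}\qquad\text{and}\qquad\begin{matrix}1&2&3&3\\2&4&4\\4\end{matrix}$$
with keys $(0,1,3,4)$ and $(1,0,4,3)$. For $\beta=(3,2)$ we have $\tau=\tau_3$, so $C^{143}_{12,32}=2$, in agreement with \cite[Example 3.6]{BLvW}. For $\beta=(2,3)$ the map $\tau$ is the identity, so $C^{134}_{12,23}=C^{143}_{12,23}=1$.
\end{example}

\begin{theorem}[Noncommutative saturation theorem]\label{thm:sat}
Let $n=\ell(\gamma)$. On the positive integers, $C(N)=C^{N\gamma}_{N\alpha,N\beta}$ is a weakly increasing polynomial function of $N$. Suppose that it is not identically zero.
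\begin{enumerate}
\item $C(N)>0$ for all $N>\binom{n-1}{2}$.
\item If $\ell(\beta)=n$, then $C(N)>0$ for all $N\ge\lfloor n^2/4\rfloor$.
\item If $\ell(\beta)=n$ and $\gamma$ is a partition, then $C(N)>0$ for all $N$.
\end{enumerate}
\end{theorem}

If $\beta$ and $\gamma$ are partitions of equal length, then $C^\gamma_{\alpha\beta}=c^\gamma_{\wt\alpha\beta}$ by \eqref{eq:uniform}. Every classical coefficient has this form, after adding a column to $\beta$ and $\gamma$. So part (3) contains the theorem of Knutson and Tao.

We prove both theorems in Section~\ref{sec:proof}. First we show that part (2) cannot be improved.

\begin{proposition}\label{prop:sharp}
For every $n\ge2$ there are compositions $\alpha,\beta,\gamma$ of length $n$ such that $C^{N\gamma}_{N\alpha,N\beta}>0$ if and only if $N\ge\lfloor n^2/4\rfloor$.
\end{proposition}

\begin{proof}
Let $\rho=(n-1,\dots,1,0)$, and suppose that $\beta$ and $\gamma$ are strictly increasing of length $n$. In the process defining $T\cdot\beta$, a part that is at least as large as some part to its right remains so. Hence $T\cdot\beta=\gamma$ exactly when all intermediate compositions are strictly increasing. Subtracting the staircase identifies such chains with the standard tableaux of shape $(\wt\gamma-\rho)/(\wt\beta-\rho)$. This preserves descents, since in both models a cell lies weakly left of the cell added just before it exactly when it lies in a lower row of the partition. Therefore
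\begin{equation}\label{eq:stair}
\qs_{\gamma\cskew\beta}=s_{(\wt\gamma-\rho)/(\wt\beta-\rho)}.
\end{equation}

Take $\beta=(n,2n,\dots,n^2)$ and $\alpha=|\beta|\cdot(n,\dots,2,1)$, and let $\gamma$ be the reversal of the strict partition $\alpha+\beta+e_1-e_n$. Consecutive parts of $N\alpha$ differ by more than $|N\wt\beta-\rho|$. So by \eqref{eq:stair}, $C^{N\gamma}_{N\alpha,N\beta}$ is the Kostka number of shape $N\wt\beta-\rho$ and content $\xi=N\beta+N(e_1-e_n)-\rho$. The vector $\xi$ is positive and increasing. For $1\le r<n$, the sum of the $r$ largest parts of $N\wt\beta-\rho$ exceeds the corresponding sum for $\xi$ by $N-r(n-r)$. Thus the Kostka number is positive if and only if $N\ge r(n-r)$ for all $r$.
\end{proof}

\begin{example}
By \eqref{eq:stair}, $\qs_{(3,4,5)\cskew(1,2,3)}=s_{222}$, while $\qs_{(6,8,10)\cskew(2,4,6)}=s_{876/432}$ contains $s_{642}$. So for $\alpha=(3,2,1)$, $\beta=(1,2,3)$ and $\gamma=(3,4,5)$ we have $C(1)=0<C(2)$.
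\end{example}

\section{Proof of the rule and of the saturation theorem}\label{sec:proof}

We first write $C(N)$ as a sum of the numbers $a_N(h)$. We then show that the part of $P$ with key at most $h$ has an integral vertex, which yields everything except part (2) of Theorem~\ref{thm:sat}. For part (2) we apply the same result to a perturbed triple of weights.

\subsection{The rule}

For any triple $(\lambda,\mu,\nu)$ as in Subsection~\ref{subsec:string}, Demazure crystals correspond to unions of faces. This is known for string polytopes \cite{Cal,MG}, and we include the short argument.

\begin{lemma}\label{lem:faces}
Let $z,z'$ be rational points of a face of $P$, with $z$ in its relative interior. Then $\key(z')\le\key(z)$. In particular, $\key$ is constant on the relative interior of each face.
\end{lemma}

\begin{proof}
Write $z=(N'z'+N''z'')/(N'+N'')$, where $z''$ lies in the face and $N'z',N''z''\in\bZ^d$. Let $h=\key(z)$. By (R2), $\theta_{N'+N'',z}$ occurs in $\theta_{N',z'}\theta_{N'',z''}$, so by (R1) this product is not in $I_h$. Hence $\theta_{N',z'}\notin I_h$, which means $\key(z')\le h$.
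\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Put $M=|\gamma|$ and
\begin{equation}\label{eq:triple}
\mu=(\wt\gamma,0,\dots,0),\qquad\nu=(M^k,0^{m-k}),\qquad\lambda=\nu-\delta .
\end{equation}
These vectors are weakly decreasing. For $i\ne k$, the condition $\varepsilon_i(T)\le\lambda_i-\lambda_{i+1}=\delta_{i+1}-\delta_i$ on a tableau of content $\delta$ says that the $i$th lowering operator kills $T$. For $i=k$ the condition is automatic, as $\varepsilon_k(T)\le\delta_{k+1}\le\lambda_k-\lambda_{k+1}$. So $\cT_1$ is the set of lowest tableaux.

Let $\langle f,f'\rangle$ be the constant term of $ff'\prod(1-x_i/x_j)$, where the product is over the pairs $i<j$ with $j\le k$ or $i>k$. This is the multiplicity of the trivial character of $GL_k\times GL_{m-k}$ in $\pi_w(ff')$, where $w$ is the longest element of $S_k\times S_{m-k}$. Since $\pi_i(f\,\pi_if')=(\pi_if)(\pi_if')$, each $\pi_i$ with $i\ne k$ is self-adjoint.

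The only atom in $\qs_\alpha(x_1,\dots,x_k)$ is $\cA_\alpha$, and it occurs in no other $\qs_{\alpha'}$. The same holds for $\beta$. So by \eqref{eq:coprod}, $C^\gamma_{\alpha\beta}$ is the coefficient of $\cA_\alpha(x_1,\dots,x_k)\cA_\beta(x_{k+1},\dots,x_m)$ in $\qs_\gamma(x_1,\dots,x_m)$. Apply the Fu-Lascoux duality in both sets of variables, and then \eqref{eq:atoms} and \eqref{eq:pi}:
$$C^\gamma_{\alpha\beta}=\sum_{g^+=\gamma}\langle\cA_g,\pi_{i_p}\cdots\pi_{i_1}x^{-\delta}\rangle
=\sum_{g^+=\gamma}\langle\pi_{i_1}\cdots\pi_{i_p}\cA_g,x^{-\delta}\rangle
=\sum_{\tau(h)^+=\gamma}\langle\cA_h,x^{-\delta}\rangle .$$

Now consider \eqref{eq:alt}. If $u\notin S_k\times S_{m-k}$, the first $k$ coordinates of $u(\nu+\rho)-\rho-\lambda$ have sum at most $|\alpha|-M<0$, so the term vanishes. By the Weyl denominator formula the other terms add up to $\langle\cA_h,x^{-\delta}\rangle$. Thus $\langle\cA_h,x^{-\delta}\rangle=a_1(h)$, which proves the first statement.

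Stretching $\alpha,\beta,\gamma$ by $N$ multiplies the triple \eqref{eq:triple} by $N$ and does not change $\tau$. Hence
\begin{equation}\label{eq:sum}
C(N)=\sum_{\tau(h)^+=\gamma}a_N(h).
\end{equation}
By Lemma~\ref{lem:faces} we may take for $P^\gamma_{\alpha\beta}$ the union of the relative interiors of the faces whose key $h$ satisfies $\tau(h)^+=\gamma$. Summing over all rearrangements of $\gamma$ and using \eqref{eq:coprod} gives the formula for the classical coefficient.
\end{proof}

\subsection{An integral vertex}

In this subsection $(\lambda,\mu,\nu)$ is again arbitrary. The first lemma is a form of Kempf's descent criterion \cite{DN}. The \emph{origin} of $\operatorname{Spec}R$ is the point where all invariants of positive degree vanish.

\begin{lemma}\label{lem:gcd}
At each closed point of $\operatorname{Spec}R$ other than the origin, the degrees of the nonvanishing homogeneous invariants have greatest common divisor $1$.
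\end{lemma}

\begin{proof}
The point is the image of some nonzero $y\in\widehat X$ with a closed $G$-orbit. Let $\zeta$ be a root of unity whose order is the greatest common divisor. All invariants take equal values at $y$ and $\zeta y$, and both points have closed orbits. Hence $\zeta y=gy$ for some $g\in G$.

The element $g$ lies in the stabilizer $\Gamma$ of the line $\bC y$. This is the stabilizer of three partial flags, so it is the group of units of a subalgebra of $\operatorname{End}(\bC^m)$, and is therefore connected. It acts on $\bC y$ by a character. That character has finite image, because an invariant of positive degree is nonzero at $y$. So it is trivial, and $\zeta=1$.
\end{proof}

Let $P_h$ be the closure of the set of rational points of $P$ with key at most $h$. By Lemma~\ref{lem:faces} it is a union of faces, and all its rational points have key at most $h$.

\begin{proposition}\label{prop:vertex}
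If $P_h$ is not empty, then its lexicographically largest point is a lattice point. Consequently, if some invariant of positive degree is not in $I_h$, then some invariant of degree $1$ is not in $I_h$.
\end{proposition}

\begin{proof}
The largest point $z_0$ is a vertex of $P$, so it is rational. Let $J$ be the span of all $\theta_{N,z}$ with $z\ne z_0$. We claim that $J$ is an ideal. Consider a product $\theta_{N,z}\theta_{N',z'}$ with $z\ne z_0$. If $z$ or $z'$ is outside $P_h$, the product lies in $I_h$, and $I_h\subseteq J$ by (R1). Otherwise $z<z_0$ and $z'\le z_0$. Then by (R2) every term of the product is indexed by a point smaller than $z_0$. This proves the claim.

The ring $R/J$ has dimension $1$ in degree $N$ if $Nz_0\in\bZ^d$, and dimension $0$ otherwise. By (R2), $\theta_{N,z_0}\theta_{N',z_0}\notin J$, so $R/J$ is a domain, different from $\bC$. Hence $\operatorname{Spec}R/J$ contains a closed point other than the origin. At that point all invariants of degree $N$ vanish unless $Nz_0\in\bZ^d$. Lemma~\ref{lem:gcd} now gives $z_0\in\bZ^d$. For the last statement, take $\theta_{1,z_0}$.
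\end{proof}

\begin{proposition}\label{prop:poly}
For each $h$, the function $N\mapsto a_N(h)$ is a weakly increasing polynomial on the positive integers.
\end{proposition}

\begin{proof}
Let $I_{<h}=\bigcap_{u<h}I_u$, which is $R$ if $h=\mu$. By (R1), $a_N(h)$ is the dimension of the degree $N$ part of the ideal $I_{<h}/I_h$ of the domain $R/I_h$. If some $a_N(h)$ is nonzero, Proposition~\ref{prop:vertex} gives a nonzero element of degree $1$ in $R/I_h$. Multiplication by it is injective, so $a_N(h)\le a_{N+1}(h)$ for all $N$.

Fix finitely many homogeneous generators of $R$. By Lemma~\ref{lem:gcd}, at each point other than the origin the nonvanishing generators have degrees with greatest common divisor $1$. There are only finitely many sets of generators, so for all large $N$ the origin is the only common zero of $R_N$. Then $R$ is finite over the subalgebra generated by $R_N$, and the poles of the Hilbert series of $I_{<h}/I_h$ are $N$th roots of unity. Comparing $N$ and $N+1$, the only pole is $1$. So $a_N(h)$ is a polynomial for large $N$. (This also follows from \eqref{eq:alt} and the results of Alexandersson \cite{Ale}.) By Lemma~\ref{lem:faces} and Ehrhart's theorem, $a_N(h)$ is a quasipolynomial for all $N\ge1$. Hence it is a polynomial for all $N\geq 1$.
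\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}, up to part (1)]
By \eqref{eq:sum} and Proposition~\ref{prop:poly}, $C(N)$ is a weakly increasing polynomial. It is bounded by $c^{N\wt\gamma}_{N\wt\alpha,N\wt\beta}$, which counts hives with $\binom{n-1}2$ interior entries \cite{KT}. So its degree is at most $\binom{n-1}{2}$. If $C(N)=0$, then $1,\dots,N$ are all roots, and therefore $N\le\binom{n-1}{2}$.
\end{proof}

\subsection{The case of equal lengths}

Now let $\ell(\beta)=\ell(\gamma)=n$, so that $m=k+n$, and let $(\lambda,\mu,\nu)$ be the triple \eqref{eq:triple}. Call $h$ \emph{active} if $a_N(h)\ne0$ for some $N$. For active $h$, choose a basis element $\theta$ with key $h$, and a triple $y=(E,U,F)\in X_h$ with $\theta(y)\ne0$. By (R1), $\theta$ vanishes on $X_u$ for all $u<h$. Thus
\begin{equation}\label{eq:type}
\text{every point of $X_h$ at which $\theta\ne0$ has type exactly $h$.}
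\end{equation}
By (R4), all slopes at $y$ are at most $0$.

\begin{lemma}\label{lem:active}
Let $h$ be active.
\begin{enumerate}
\item $E_k\cap U_n=0$, and so $h_1=\dots=h_k=0$.
\item If $\lambda_i=\lambda_{i+1}$, then $h_i\ge h_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H=E_k+U_n$ and $r=\dim H/E_k$. Then $\mu(U,H)=|\gamma|$ and $\nu^\vee(F,H)\ge-kM$. Also $\lambda(E,H)=kM-|\alpha|-b$, where $b$ is a sum of $r$ of the parts of $\beta$. So $0\ge\slope(H)\ge|\beta|-b$, which forces $r=n$.

(2) If $\lambda_i=\lambda_{i+1}$ and $h_i<h_{i+1}$, then $\pi_{w_0}(x^{N\lambda}\cA_{Nh})=\pi_{w_0}(x^{N\lambda}\pi_i\cA_{Nh})=0$ for all $N$. So $h$ is not active.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}, part (3)]
By \eqref{eq:sum} there is an active $h$ with $\tau(h)^+=\gamma$. By Proposition~\ref{prop:vertex} there is $u\le h$ with $a_1(u)>0$. By Lemma~\ref{lem:active}, $\tau(h)=(0^k,\gamma)$ and $\tau(u)=(0^k,\gamma')$ for some rearrangement $\gamma'$ of $\gamma$. Since $\tau$ preserves the Bruhat order, $\gamma'\le\gamma$. As $\gamma$ is a partition, $\gamma'=\gamma$, and $C(1)>0$.
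\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}, part (2)]
For $n\le4$ this follows from part (1). So let $n>4$ and $N\ge\lfloor n^2/4\rfloor$, and note that $N\ge n$. By \eqref{eq:sum} it suffices to show that $a_N(h)>0$ for every active $h$.

\emph{Step 1: a section vanishing on the boundary of $X_h$.}
For each $j$ with $\mu_j>\mu_{j+1}$, put $K_j=\{i:h_i\ge\mu_j\}$. Let $\bar h$ be the sum of the indicator vectors of these sets, and let $\sigma$ be its decreasing rearrangement. Then $0\le\bar h_i\le n$, the entries of $\bar h$ are in the same relative order as those of $h$, and consecutive entries of $\sigma$ differ by at most $1$.

In a basis adapted to the first flag, take the product over these $j$ of the Pl\"ucker coordinate of $U_j$ indexed by $K_j$. On $X_h$, all coordinates of $U_j$ indexed by sets not below $K_j$ vanish. So the product defines an invariant section $\psi$ of weight $(-\bar h,\sigma,0)$ on $X_h$. It is nonzero exactly at the triples of type $h$.

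\emph{Step 2: the perturbed triple.}
Put
$$\lambda'=N\lambda+\bar h,\qquad\mu'=N\mu-\sigma,\qquad\nu'=N\nu.$$
The vector $\lambda'$ is weakly decreasing, by $N\ge n$ and Lemma~\ref{lem:active}(2), and its last $n$ entries are at most $0$. The vector $\mu'$ is a partition with $n$ nonzero parts and with the same equalities among its entries as $\mu$. So $X_h$ is also one of the subvarieties attached to the new triple. The new slope at $y$ is
$$\slope'(H)=N\slope(H)+\bar h(E,H)-\sigma(U,H).$$

\emph{Step 3: $\slope'(H)\le0$ for all $H$.}
Replace $H$ by $(H\cap E_k)\oplus(H\cap U_n)$. This keeps the jumps among the first $k$ steps of $E$ and the first $n$ steps of $U$. All other jumps can only disappear, and they carry weights at most $0$. So $\slope'$ does not decrease, and we may assume that $H$ has this form.

Let $r=\dim H\cap U_n$. Then $H$ has $r$ jumps among the last $n$ steps of $E$, and $r$ jumps among the first $n$ steps of $U$. By Lemma~\ref{lem:active}(1), both $\bar h(E,H)$ and $\sigma(U,H)$ are sums of $r$ of the numbers $\sigma_1,\dots,\sigma_n$. Hence
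$$\bar h(E,H)-\sigma(U,H)\le\sum_{i=1}^r(\sigma_i-\sigma_{i+n-r})\le r(n-r)\le N.$$
This settles the case $\slope(H)\le-1$.

Suppose that $\slope(H)=0$. Let $g_t$ act by the scalar $t$ on $H$ and trivially on a complement, and let $y_0=\lim_{t\to0}g_ty\in X_h$. The jumps of $H$ are the same at $y$ and at $y_0$. If $\hat y\in\widehat X$ is a nonzero vector over $y$, then $g_t\hat y$ has order $\slope(H)=0$ in $t$, so it tends to a nonzero vector over $y_0$. Thus $\theta(y_0)\ne0$. By \eqref{eq:type}, $y_0$ has type $h$, and so $\psi(y_0)\ne0$. Now $g_t$ fixes $y_0$ and $\psi$ is invariant, so $g_t$ acts trivially on the fiber at $y_0$ of the line bundle of weight $(-\bar h,\sigma,0)$. This says that $\bar h(E,H)=\sigma(U,H)$, and hence $\slope'(H)=0$.

\emph{Step 4: conclusion.}
By Step 3 and (R4), some invariant for $(\lambda',\mu',\nu')$ is nonzero at $y\in X_h$. By Proposition~\ref{prop:vertex}, there is an invariant $\theta'$ of degree $1$ for this triple that does not vanish on $X_h$. The product $\theta'\psi$ is a nonzero invariant section of weight $(N\lambda,N\mu,N\nu^\vee)$ on $X_h$, and it vanishes on $X_u$ for every $u<h$. By (R3) it extends to an element of $R_N$, which lies in $I_{<h}$ but not in $I_h$. Therefore $a_N(h)>0$.
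\end{proof}

\section{Applications and limits of saturation}\label{sec:apps}

\subsection{Kostant-Kumar modules}

Proposition~\ref{prop:vertex} removes all hypotheses from the saturation theorem of \cite{KRV}.

\begin{theorem}\label{thm:kk}
Let $\lambda,\mu,\nu$ be partitions with at most $m$ parts, and let $w\in S_m$ be any permutation. If $c^{N\nu}_{N\lambda,N\mu}(w)>0$ for some $N$, then $c^\nu_{\lambda\mu}(w)>0$. Moreover, $c^{N\nu}_{N\lambda,N\mu}(w)$ is a polynomial in $N\ge1$.
\end{theorem}

\begin{proof}
By \eqref{eq:kk}, $c^{N\nu}_{N\lambda,N\mu}(w)$ is the number of lattice points in $NP_{w\mu}$. Apply Propositions~\ref{prop:vertex} and~\ref{prop:poly}.
\end{proof}

\subsection{Deciding positivity}

One might hope to repair exact saturation by shifting the facets of a polytope, as happens in \eqref{eq:stair}. Unless $\mathrm P=\mathrm{NP}$, the next theorem rules out any such repair by a linear program computable in polynomial time.

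\begin{theorem}\label{thm:np}
Deciding whether $C^\gamma_{\alpha\beta}>0$, for compositions written in unary, is NP-complete. It remains so when $\alpha$ is a partition and $\ell(\beta)=\ell(\gamma)$.
\end{theorem}

The \emph{moment} of a monomial $x^\eta$ is $\sum_ii\eta_i$. The \emph{initial part} of a homogeneous power series is the sum of its terms of least moment. For $t,q\ge1$ put
$$v(t,q)=e_t-e_{t+q}-e_{t+q+1}+e_{t+2q+1}.$$
Let $\beta(t,q)$ consist of $t-1$ zeros, then the numbers $2,\dots,2q+1$ other than $q+2$, and then $(0,q+2,1)$. It has $t+2q+1$ parts. Let
$$\gamma(t,q)=(2q+2,\dots,2q+2,\;2q+1,\;2q+2,\;2q+1)$$
have the same number of parts. To obtain compositions we add a positive constant to all parts of both. This only shifts the columns, and we omit it from the notation.

\begin{lemma}\label{lem:gadget}
The initial part of $\qs_{\gamma(t,q)\cskew\beta(t,q)}$ is $x^\eta+x^{\eta+v(t,q)}$, for an explicit vector $\eta$.
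\end{lemma}

\begin{proof}
Write $\beta,\gamma$ for the two shapes. Number the rows of $\wt\gamma/\wt\beta$ from the bottom, and call these numbers \emph{levels}. Column $j\le2q+1$ occupies levels $1,\dots,t+j-1$, and column $2q+2$ occupies levels $3,\dots,t+2q+1$. For a tableau $T$, with entry $T(y,j)$ at level $y$ of column $j$, put
$$D(y,j)=T(y,j)-(t+j-y).$$
Then $D\ge0$, and $D$ weakly increases down each column. By \eqref{eq:uniform} we must minimize the sum of $D$ subject to $T\cdot\beta=\gamma$.

\emph{Labels.} Label each cell by the position of the part that is increased when the cell is read. For $j\le2q+1$, add to column $j$ the inner cell at level $t+j$, with entry $0$, labeled by the position of the part $j$ of $\beta$. Add two cells with entry $\infty$ at levels $1$ and $2$ of column $2q+2$.

The labels of column $j$ are passed on to levels $t+j,\dots,1$ of column $j+1$, in this order. Level $y$ receives the least unused label among the cells of column $j$ with entry at most $T(y,j+1)$. These cells include all those at levels $\ge y$. We use the same rule to label the two cells with entry $\infty$.

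Let $p_1<p_2<p_3$ be the last three positions, which are the three largest labels. In column $1$, the label $p_1$ is at level $1$ and $p_3$ is at the top. The label $p_2$ first appears in column $q+2$. We have $T\cdot\beta=\gamma$ if and only if the two cells with entry $\infty$ receive $p_1$ and $p_3$.

The passage from column $j$ to column $j+1$ has three properties.
\begin{enumerate}
\item[(a)] A label that exceeds all labels above it does not move to a higher level. Indeed, when a higher level $y'$ is labeled, some label from a level $\ge y'$ is available.
\item[(b)] If $D(y,j)=0$, then the largest label at levels $\ge y$ goes to a level $\le y$. Indeed, for $y'>y$ we have $T(y'-1,j)\le T(y',j+1)$, so two labels from levels $\ge y$ are available when level $y'$ is labeled.
\item[(c)] If $T(y,j)>T(y'+1,j+1)$, then the labels at levels $\le y$ go to levels $\le y'$, since they are not available earlier.
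\end{enumerate}

\emph{Lower bound.} Suppose that $T\cdot\beta=\gamma$. Let $u\le2q+1$ be least such that $p_3$ is at level $1$ in column $u+1$. By (b), $D(1,j)\ge1$ for $j<u$. By (a), $p_3$ stays at level $1$ in all later columns.

Let $\max(u+1,q+2)\le j\le2q+1$. Then $p_2$ is the largest label at levels $\ge2$ of column $j$. If $D(2,j)=0$, then $p_2$ moves to level $2$ by (b) and stays there by (a), contradicting $T\cdot\beta=\gamma$. So $D(1,j)\ge D(2,j)\ge1$.

Thus the sum of $D$ is at least $u-1+2q$ if $u\le q+1$, and at least $4q+1-u$ if $u\ge q+1$. It is therefore at least $2q$. Equality forces $u=2q+1$ or $u=1$, and then $T$ is respectively
\begin{itemize}
\item the tableau $T'$ with $D(1,j)=1$ for $j\le2q$, and $D=0$ elsewhere; or
\item the tableau $T''$ with $D(1,j)=D(2,j)=1$ for $q+2\le j\le2q+1$, and $D=0$ elsewhere.
\end{itemize}

\emph{Both tableaux occur.} Both are semistandard. In $T'$, property (c) keeps $p_1$ at level $1$ up to column $2q+1$. In the last passage $p_1$ goes to a level $\le2$ by (c), and so does $p_3$ by (b). In $T''$, the first passage takes $p_3$ to level $1$ by (b), and $p_1$ to level $2$ by (c). They stay at these levels up to column $q+2$ by (a), and at levels $\le2$ from there on by (c). Hence $T'\cdot\beta=T''\cdot\beta=\gamma$.

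Let $\eta_0$ be the content of the tableau with $D=0$. Then $T'$ has content $\eta=\eta_0-e_t+e_{t+2q}$, and $T''$ has content
$$\eta_0-e_{t+q}-e_{t+q+1}+e_{t+2q}+e_{t+2q+1}=\eta+v(t,q).\qedhere$$
\end{proof}

\begin{proposition}\label{prop:subset}
Given pairs $(t_1,q_1),\dots,(t_r,q_r)$, one can construct, in time polynomial in $r$ and these numbers, compositions $\beta,\gamma$ of equal length and a vector $\eta$ with the following properties. Put $\eta_S=\eta+\sum_{i\in S}v(t_i,q_i)$ for $S\subseteq[r]$. Then every $\eta_S$ is a partition, and for every partition $\alpha$ with the same moment as $\eta$,
$$C^\gamma_{\alpha\beta}=\#\{S\subseteq[r]:\eta_S=\alpha\}.$$
\end{proposition}

\begin{proof}
Concatenate the shapes $\beta(t_i,q_i)$, and likewise the shapes $\gamma(t_i,q_i)$, choosing the added constants so that the parts of different pairs range over disjoint intervals. By \eqref{eq:uniform}, $\qs_{\gamma\cskew\beta}$ is the product of the $r$ functions of Lemma~\ref{lem:gadget}. So its initial part is $\sum_Sx^{\eta_S}$, where $\eta$ is the sum of the $r$ vectors given by the lemma.

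On the other hand, $\qs_{\gamma\cskew\beta}=\sum C^\gamma_{\alpha\beta}s_\alpha$, summed over partitions $\alpha$, and the initial part of $s_\alpha$ is $x^\alpha$. Comparing initial parts gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
The rule of \cite{BLvW} shows that the problem is in NP. We reduce from \textsc{Numerical Matching with Target Sums}, which is NP-complete for unary input \cite[Problem SP17]{GJ}. An instance consists of positive integers $a_i,b_i,c_i$ for $i\in[p]$. The question is whether the $a_i$ can be matched with the $b_j$ so that the multiset of sums is $\{c_1,\dots,c_p\}$. We may assume that $\sum a_i+\sum b_i=\sum c_i$.

Let $K$ be the largest of the $3p$ numbers. Apply Proposition~\ref{prop:subset} to the $p^2$ pairs $(t,q)=(2a_i,\,b_j-a_i+2K)$, for which
$$v(t,q)=e_{2a_i}-e_{a_i+b_j+2K}-e_{a_i+b_j+2K+1}+e_{2b_j+4K+1}.$$
Put
$$\alpha=\eta+\sum_{i=1}^p\bigl(e_{2a_i}-e_{c_i+2K}-e_{c_i+2K+1}+e_{2b_i+4K+1}\bigr).$$
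This vector has the same moment as $\eta$. In both displays, the first index, the two middle indices and the last index lie in the disjoint ranges $[2,2K]$, $[2K+1,4K+1]$ and $[4K+3,\infty)$. Also, a multiset of integers $z$ is determined by $\sum(e_z+e_{z+1})$.

So for $S\subseteq[p]^2$ we have $\eta_S=\alpha$ if and only if, as $(i,j)$ runs over $S$, the numbers $a_i$, $b_j$ and $a_i+b_j$ run over the three given multisets. Such an $S$ exists if and only if the instance has a solution. If $\alpha$ is not a partition there is no solution. Otherwise there is one if and only if $C^\gamma_{\alpha\beta}>0$.
\end{proof}

The same construction shows, with no assumption from complexity theory, that the positive coefficients are not cut out by linear inequalities.

\begin{corollary}
There are compositions $\beta,\gamma$ of equal length and partitions $\alpha',\alpha''$ such that $\alpha=(\alpha'+\alpha'')/2$ is a partition, $C^\gamma_{\alpha'\beta}>0$, $C^\gamma_{\alpha''\beta}>0$ and $C^\gamma_{\alpha\beta}=0$.
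\end{corollary}

\begin{proof}
The vectors $v_t=v(t,1)$ are linearly independent, and $v(1,3)=v_1+v_2+2v_3+v_4+v_5$. Apply Proposition~\ref{prop:subset} to $v(1,3),v_1,v_2,v_4,v_5$, with $\alpha'=\eta$ and $\alpha''=\eta_{[5]}$. Then $\alpha=\eta+v_1+\dots+v_5$, whereas the coefficient of $v_3$ in each $\eta_S-\eta$ is $0$ or $2$.
\end{proof}

\section{Further avenues}\label{sec:conc}

We have not found the optimal dilation when $\ell(\beta)<\ell(\gamma)$. By Theorem~\ref{thm:sat} and Proposition~\ref{prop:sharp}, the least dilation that works for all triples with $\ell(\gamma)=n\geq 2$ lies between $\lfloor n^2/4\rfloor$ and $\binom{n-1}{2}+1$. These agree for $n\le4$. Our argument for the smaller bound uses $\ell(\beta)=n$ through Lemma~\ref{lem:active}(1), and we expect this to be a feature of the proof only.

\begin{conjecture}
Part (2) of Theorem~\ref{thm:sat} holds without the hypothesis $\ell(\beta)=n$.
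\end{conjecture}

In view of Theorem~\ref{thm:np}, it would also be interesting to know whether one can decide in polynomial time that $C^{N\gamma}_{N\alpha,N\beta}$ is not identically zero. Lastly, in other Lie types the stabilizer of a triple of flags need not be connected. The proof of Proposition~\ref{prop:vertex} then suggests studying saturation factors for Kostant-Kumar modules through the component groups of these stabilizers.

\end{document}
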